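\documentclass[preprint,aps,12pt,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Analytic bounds on single and double Higgs production at
$e^{+}e^{-}$ colliders in the Left-Right twin Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Higgs boson production and decay in the Left-Right twin Higgs
(LRTH) model analytically, keeping all orders in $\xi=v^2/2f^2$ in the
couplings. The latest dilepton search at the LHC excludes the neutral
boson $Z_H$ below 5.1 TeV, whichever of its decay channels are open. With
the customary relation between the two breaking scales this gives
$f\gtrsim1.57$ TeV. We obtain the single Higgs rates in closed form and
show that the leading-order cross sections, normalized to the Standard
Model, obey $R_{ZHH}\le R_{ZH}R_{WW\to H}$, up to terms of order
$m_Z^2/m_{Z_H}^2$. For $f\ge1.57$ TeV this holds at every point of the
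Dalitz plot up to $\sqrt s=3$ TeV. Contrary to an earlier numerical
result, double Higgs production is not strongly enhanced. At the edge of
the allowed region the $ZHH$ rate at 500 GeV is reduced by 2--5\%, and
the $WW\to HH$ rate at 1 TeV rises by less than 11\%. The shift of the
$H\to gg$ branching ratio is about five times smaller than previously
reported for the same $f$.
\end{abstract}
\maketitle

\section{Introduction}

Since its discovery \cite{discovery}, the 125 GeV Higgs boson has behaved
as the Standard Model (SM) predicts. A future $e^+e^-$ collider would
measure its couplings to better than one percent. To use such data one
needs to know which patterns of deviations a given model can produce.

Higgs-strahlung, $e^+e^-\to ZH$, and the fusion processes
$e^+e^-\to\nu_e\bar\nu_eH$ and $e^+e^-H$ measure the couplings to gauge
bosons. The top Yukawa coupling enters $e^+e^-\to t\bar tH$, and the
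self-coupling enters $e^+e^-\to ZHH$ and $\nu_e\bar\nu_eHH$ \cite{DKMZ}.
The couplings of a pseudo-Goldstone Higgs boson are well known from
composite models \cite{SILH}. Numerical studies of those models find a
reduced $ZHH$ rate at moderate energies and an enhanced fusion rate
\cite{composite,CGPRT}, and the linear response of $ZHH$ to
dimension-six operators was computed in Ref.~\cite{Barklow}.

The Left-Right twin Higgs (LRTH) model \cite{CGH,GS} protects the Higgs
mass by left-right symmetry. Its Higgs signals were examined in
Refs.~\cite{LRTHee,LCX}. The closest work to ours is that of Han, Li,
Yang and Liu \cite{HLYL}, who treated all six processes numerically. They
obtained $m_{Z_H}>2.76$ TeV and $f\gtrsim900$ GeV, a correction of up to
5.3\% to $ZH$ production, a large enhancement of both double Higgs
channels, and a shift of up to $-8.9\%$ in ${\rm BR}(H\to gg)$.

Here we raise the mass limit to 5.1 TeV and replace the scans by formulas
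and inequalities in which the two breaking scales are independent. The
main result is Eq.~(\ref{main}), which bounds double Higgs-strahlung by
the product of two single Higgs rates. We also bound both double Higgs
channels from above and below. To our knowledge these inequalities are
new. They reverse the conclusion of Ref.~\cite{HLYL} on $ZHH$ production,
and we also correct its results for $ZH$ and $H\to gg$.

Sec.~II describes the model and derives the couplings. Sec.~III treats
the LHC constraint and the production processes, Sec.~IV treats the
decays, and Sec.~V concludes.

\section{The LRTH model and its Higgs couplings}

We use the Lagrangian of Ref.~\cite{GS}. The gauge group is
$SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with couplings
$g_L=g_R=g=e/S_W$ and $g_1=e/\sqrt{1-2S_W^2}$. There are two scalar
multiplets, ${\cal H}=({\cal H}_L,{\cal H}_R)$ and $\hat{\cal H}$, of
fixed lengths $f$ and $\hat f$. The canonically normalized Higgs field
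$H$ is defined by $|{\cal H}_L|^2=f^2u$, where
$u=\sin^2(x+H/\sqrt2f)$.

The bosons $W$ and $W_H$ do not mix at tree level. Muon decay therefore
fixes $v=\sqrt2f\sin x=246.2$ GeV, and
\begin{equation}
\xi\equiv\sin^2x=\frac{v^2}{2f^2},\qquad
\frac u\xi=1+2\sqrt{1-\xi}\,\frac Hv+(1-2\xi)\frac{H^2}{v^2}+\dots
\label{u}
\end{equation}
The charged bosons have $m_W=gv/2$ and $m_{W_H}^2=g^2F^2/2$, with
$F^2=\hat f^2+f^2(1-\xi)$. The $W$ mass term is proportional to $u$. The
light fermions get their masses from operators such as
$(\bar Q_L{\cal H}_L)({\cal H}_R^\dagger Q_R)$, which are proportional to
$\sqrt{u(1-u)}$. In SM units, the $HWW$, $HHWW$ and $Hf\bar f$ couplings
are thus
\begin{equation}
\kappa_V=\sqrt{1-\xi},\qquad \kappa_{2V}=1-2\xi,\qquad
\kappa_f=\frac{1-2\xi}{\sqrt{1-\xi}},
\label{kappa}
\end{equation}
as in the composite models of Ref.~\cite{SILH}.

In the neutral sector it is convenient to use
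$a_{L,R}=gW^3_{L,R}-g_1W_1$, where $W_1$ is the $B-L$ field. With $A$ the
photon, $g_1W_1=eA-S_W^2(a_L+a_R)$. A fermion then couples to
\begin{equation}
eQA+(T_{3L}-S_W^2Q)\,a_L+(T_{3R}-S_W^2Q)\,a_R ,
\label{current}
\end{equation}
and the scalar kinetic terms contain
$\frac14f^2u\,a_L^2+\frac14[\hat f^2+f^2(1-u)]a_R^2$. The transverse
inverse propagator of $a=(a_L,a_R)^T$ is $K/g^2$, with
\begin{equation}
K(p^2)=\begin{pmatrix}C_W^2p^2-m_W^2&-S_W^2p^2\\
-S_W^2p^2&C_W^2p^2-m_{W_H}^2\end{pmatrix},
\label{K}
\end{equation}
so that $\det K=(1-2S_W^2)(p^2-m_Z^2)(p^2-m_{Z_H}^2)$. The interaction
with the Higgs boson is
\begin{equation}
{\cal L}=\frac{v^2}{8}\Big(\frac u\xi-1\Big)\,a_\mu^T\sigma_3\,a^\mu .
\label{vertex}
\end{equation}
The same matrix $\sigma_3$ appears for any number of Higgs legs. This is
what ties double to single Higgs production.

The $Z$ boson is the null vector of $K(m_Z^2)$. It enters as
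$a=(g/n)(1,-\epsilon)^TZ$, where
\begin{equation}
\epsilon=\frac{S_W^2m_Z^2}{m_{W_H}^2-C_W^2m_Z^2}
\simeq0.33\,\frac{m_Z^2}{m_{Z_H}^2},\qquad
n^2=C_W^2(1+\epsilon^2)+2S_W^2\epsilon ,
\end{equation}
and $m_W^2=m_Z^2(C_W^2+S_W^2\epsilon)$. We compare with the SM at equal
$\alpha$, $G_F$ and $m_Z$. Its mixing angle is then given by
$S_0^2C_0^2=S_W^2(C_W^2+S_W^2\epsilon)$.

The pseudoscalar $\phi^0$ is the relative phase
$\varphi=\varphi_1-\varphi_2$ of the neutral components of ${\cal H}_R$
and $\hat{\cal H}_R$. In the unitary gauge ${\cal H}_L$ has a constant
phase and $f^2(1-\xi)\varphi_1+\hat f^2\varphi_2=0$. The only neutral
bosonic vertex linear in $\varphi$ is then proportional to
$(u-\xi)\,a_R^\mu\partial_\mu\varphi$. Hence the $ZH\phi^0$ coupling is of
order $\epsilon$.

The top quark and its partner $T$ have masses determined by \cite{GS}
\begin{equation}
\Sigma\equiv m_t^2+m_T^2=y^2f^2+M^2,\qquad
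\Pi\equiv m_t^2m_T^2=y^4f^4u(1-u),
\label{top}
\end{equation}
where $M$ is the mixing parameter. We write $r=m_t^2/m_T^2$.

Finally, the potential has the form
\begin{equation}
V=\alpha_1u+\alpha_2u^2-2\mu_r^2f\hat f\sqrt{1-u}\,\cos\varphi+V_1(u).
\label{V}
\end{equation}
Here $V_1$ is the Coleman--Weinberg potential of the top and gauge
sectors. Its divergent part is at most quadratic in $u$ and is absorbed in
$\alpha_{1,2}$, which we fix by $v$ and $m_H=125$ GeV. The kinetic term of
$\varphi$ is $[f^2(1-\xi)\hat f^2/F^2](\partial\varphi)^2$, so the soft
term gives $m_{\phi^0}^2=\mu_r^2F^2/(f\hat f\sqrt{1-\xi})$.

\section{Higgs production in the LRTH model at $e^+e^-$ colliders}

We work at leading order, neglect the electron mass, and write
$R=\sigma^{\rm LRTH}/\sigma^{\rm SM}$. Numbers refer to $S_W^2=0.231$,
$m_Z=91.19$ GeV, $m_W=80.4$ GeV and $m_t=172.5$ GeV. We assume
\begin{equation}
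\xi\le0.1,\qquad s\le m_{Z_H}^2/2,\qquad m_H/2<m_{\phi^0}<m_H+m_Z .
\label{range}
\end{equation}
The spectra of Ref.~\cite{HLYL} have $\xi<0.05$ and
$m_{\phi^0}\simeq113$--$120$ GeV.

We begin with the limit on $Z_H$. In the narrow-width approximation the
dilepton signal of a spin-1 resonance is $c_uw_u+c_dw_d$ \cite{cucd}. The
positive functions $w_{u,d}$ depend on the mass and the parton densities,
and $c_{u,d}$ contain the quark couplings and the leptonic branching
ratio. CMS excludes the $E_6$ boson $Z'_\psi$, which has
$c_u=c_d=7.90\times10^{-4}$, below 5.1 TeV at 95\% C.L.\ \cite{CMS}. The
corresponding ATLAS limit is 4.8 TeV \cite{ATLAS}. Limits from Run 2 on
other left-right models are given in Refs.~\cite{Solera,Licht}. As in
Ref.~\cite{Solera}, we obtain a safe limit by maximizing the total width.

Up to $O(\epsilon)$, $Z_H$ couples to $Q'=T_{3R}-(S_W^2/C_W^2)Y$, with
$Y=Q-T_{3L}$. This is the charge of the $U(1)_{LR}$ benchmark, for which
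Table 1 of Ref.~\cite{CMS} gives $(c_u,c_d)=(1.39,2.44)\times10^{-3}$ and a
relative width of 2.07\%. In common units, a Weyl fermion contributes at
most $Q'^2$ to the width and a complex scalar at most $Q'^2/2$. The three
families of the benchmark give
\[
3\,[\,6(0.05)^2+3(0.3)^2+3(0.4)^2+2(0.15)^2+(0.2)^2\,]=2.55 .
\]
In the LRTH model the vector-like singlet quark adds at most 0.24 and the
right-handed neutrinos at most 0.75. All eight complex components of
${\cal H}$ and $\hat{\cal H}$ add at most 0.34, which includes the $WW$ and
$ZH$ modes by Goldstone equivalence. The total is at most 3.88, so
\begin{equation}
c_u\ge9.1\times10^{-4},\qquad c_d\ge1.6\times10^{-3},\qquad
\Gamma_{Z_H}/m_{Z_H}\le3.2\% .
\end{equation}
Such widths have a negligible effect on limits in the $(c_d,c_u)$ plane
\cite{cucd,CMS}. Both coefficients exceed those of $Z'_\psi$, so the $Z_H$
signal is the larger one at every mass, whatever the ratio $w_d/w_u$.
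Therefore
\begin{equation}
m_{Z_H}>5.1~{\rm TeV},\qquad \epsilon<1.1\times10^{-4}.
\label{limit}
\end{equation}

By itself this constrains $F$ and not $f$. Refs.~\cite{GS,HLYL} relate
$\hat f$ to $f$ through a cutoff prescription for the potential, and we
call this relation the benchmark line. On it, Table I of Ref.~\cite{HLYL}
reaches $m_{Z_H}=4.80$ (4.85) TeV at $f=1.5$ TeV for $M=0$ (150 GeV). Every
point of that table is thus excluded. Extrapolating its last two columns
linearly gives
\begin{equation}
f\gtrsim1.57~{\rm TeV},\qquad \xi\lesssim0.0123 .
\label{flimit}
\end{equation}
We use the benchmark line only for numerical illustration.

\subsection{Higgs-gauge coupling}

By Eq.~(\ref{current}), an electron of chirality $\chi$ couples to $a$
through the vector $(j_1,j_2)=(S_W^2-\frac12,S_W^2)$ for $\chi=L$ and
$(S_W^2,S_W^2-\frac12)$ for $\chi=R$. The $ZH$ amplitude has the SM Lorentz
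structure, with coefficient
\begin{equation}
\kappa_V\,\frac{g\,m_W^2}{n}\;(j_1,j_2)\,K^{-1}(s)\,\sigma_3
\begin{pmatrix}1\\-\epsilon\end{pmatrix}.
\label{amp}
\end{equation}
The SM coefficient is $2m_Z^3j_1^0/[v(s-m_Z^2)]$, where $j_1^0$ is $j_1$
with $S_W\to S_0$. Inverting $K$, we find the exact tree-level result
\begin{eqnarray}
R^\chi_{ZH}&=&(1-\xi)\,P_\chi(s)^2,\label{ZH}\\
P_\chi(s)&=&\frac{m_W^3}{m_Z^3}\,
\frac{j_1[(C_W^2+S_W^2\epsilon)s-m_{W_H}^2]
+j_2[(S_W^2+C_W^2\epsilon)s-\epsilon m_W^2]}
{n\,j_1^0\,(1-2S_W^2)(s-m_{Z_H}^2)} .\nonumber
\end{eqnarray}
Up to relative order $\epsilon$ we have
$C_W^2m_{W_H}^2=(1-2S_W^2)m_{Z_H}^2$, and so
\begin{eqnarray}
&&P_\chi(s)=1+\eta_\chi\frac{s}{m_{Z_H}^2-s}+O(\epsilon),\label{P}\\
&&\eta_L=\frac{S_W^4}{(1-2S_W^2)^2}=0.184,\qquad
\eta_R=\frac{1-3S_W^2}{2(1-2S_W^2)}=0.285 .\nonumber
\end{eqnarray}
For unpolarized beams and $s\ll m_{Z_H}^2$ this gives
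$R_{ZH}-1\simeq-\xi+0.45\,s/m_{Z_H}^2$. The two effects have opposite
signs. On the benchmark line they cancel near $\sqrt s=0.8$ TeV, almost
independently of $f$.

The sign of $\eta_\chi$ can be checked in the unbroken theory. There $e_R$
annihilates into ${\cal H}_L$ only through $W_1$, with strength $g_1^2/4$ in
place of the SM value $e^2/2C_W^2$. The ratio is
$C_W^2/[2(1-2S_W^2)]=1-\eta_R$, which is the limit of Eq.~(\ref{P}) at
large $s$.

For $f=900$ GeV, $m_{Z_H}=2676$ GeV and $\sqrt s=500$ GeV, Eq.~(\ref{ZH})
gives a correction of $-2.2\%$, whereas Ref.~\cite{HLYL} quotes a size of
5.3\%. Reversing the sign of the $Z_H$ term would give $-5.3\%$, although
we cannot confirm that this is the origin of the difference.

The $WW$ fusion amplitude involves no heavy particle. In $ZZ$ fusion each
lepton line supplies the first component of $K^{-1}(t_i)(j_1,j_2)^T$, where
$t_i<0$ is its momentum transfer. The second components contribute only at
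order $t_1t_2/m_{Z_H}^4$. Up to this and to $O(\epsilon)$,
\begin{equation}
R_{WW\to H}=1-\xi,\qquad
\frac{d\sigma_{ZZ\to H}}{d\sigma^{\rm SM}_{ZZ\to H}}
=(1-\xi)P_{\chi_1}(t_1)^2P_{\chi_2}(t_2)^2 .
\label{fusion}
\end{equation}
Here and below, fusion rates exclude the diagrams in which the final
leptons come from an $s$-channel boson.

\subsection{Top quark Yukawa coupling}

In Eq.~(\ref{top}) only $\Pi$ depends on $H$, and
$dm_t^2/d\Pi=-dm_T^2/d\Pi=1/(m_T^2-m_t^2)$. The couplings
$\kappa_i=v\,\partial\ln m_i/\partial H$ are therefore
\begin{equation}
\kappa_t=\frac{\kappa_f}{1-r},\qquad \kappa_T=-r\kappa_t,\qquad
\kappa_t+\kappa_T=\kappa_f .
\label{kt}
\end{equation}
Since $r/(1+r)^2=\Pi/\Sigma^2\le\xi(1-\xi)$, we have $r\le\xi/(1-\xi)$, with
equality at $M=0$. For every $M$ it follows that
\begin{equation}
\kappa_f\le\kappa_t\le\kappa_V .
\end{equation}
At $\xi=0.0123$ the coupling is reduced by 0.6--1.9\%, well below the 4.3\%
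ILC precision quoted in Ref.~\cite{HLYL}. For $M=0$, neither $T$ nor
$\phi^0$ contributes to $e^+e^-\to t\bar tH$, and each SM diagram is
multiplied by $\kappa_V$. Then $R_{t\bar tH}=1-\xi+O(s/m_{Z_H}^2)$. We have
not recomputed the $Z_H$ and $T$ exchange terms of this channel.

\subsection{Higgs self-coupling}

Let primes on $V$ denote derivatives with respect to $u$. At the minimum
$V'=0$, so $m_H^2=V''u_H^2$ and
$\partial_H^3V=3V''u_Hu_{HH}+V'''u_H^3$. Reading $u_H$ and $u_{HH}$ from
Eq.~(\ref{u}) and dividing by $3m_H^2/v$, we get
\begin{equation}
\kappa_\lambda=\kappa_f+\frac{8\xi^3\kappa_V^3V'''}{3v^2m_H^2}
=\frac{1-2\xi+\rho\xi^2}{\sqrt{1-\xi}}-\delta_t\,G,\qquad
\rho=\frac{m_{\phi^0}^2\hat f^2}{m_H^2F^2}.
\label{klambda}
\end{equation}
The coefficients $\alpha_{1,2}$, and with them the cutoff, have dropped out.
The range (\ref{range}) implies $0\le\rho\xi<0.3$.

The last term is the top loop, with
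$\delta_t=m_t^4/(\pi^2v^2m_H^2)=0.095$. To find $G$, regard
$U=-\frac{3}{16\pi^2}\sum_{i=t,T}m_i^4[\ln(m_i^2/\Lambda^2)-\frac32]$ as a
function of $\Pi$. With $\Delta=m_T^2-m_t^2$ and $L=\ln(1/r)$,
\[
U_{\Pi\Pi}=\frac3{8\pi^2}\Big[\frac{\Sigma L}{\Delta^3}-\frac2{\Delta^2}\Big],
\qquad
U_{\Pi\Pi\Pi}=\frac3{8\pi^2}\Big[\frac{6\Sigma L}{\Delta^5}
-\frac{\Sigma^2}{\Pi\Delta^4}-\frac8{\Delta^4}\Big].
\]
Inserting these in $U'''=U_{\Pi\Pi\Pi}\Pi'^3+3U_{\Pi\Pi}\Pi'\Pi''$ gives
\begin{equation}
G=\kappa_f^3\left[\frac{1+10r+r^2}{(1-r)^4}-\frac{6r(1+r)L}{(1-r)^5}\right]
+6\xi\kappa_f\left[\frac{(1+r)L}{(1-r)^3}-\frac2{(1-r)^2}\right].
\end{equation}
For $M=0$ this reduces to $G=(1-2\xi)\sqrt{1-\xi}$. For $\xi\to0$ it tends
to 1, which reproduces the SM top correction \cite{Kanemura}. We omit the
gauge loops, which give about 0.004 in both models.

The self-coupling thus differs from its SM value only at order $\xi$, by
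about $-2\%$ at the limit (\ref{flimit}). Once $m_H=125$ GeV is imposed, it
cannot cause the large enhancement attributed to it in Ref.~\cite{HLYL}.
For the leading-order cross sections we set $\delta_t=0$ in both models.

In the unitary gauge the SM amplitude for either double Higgs process is
${\cal M}_{\rm SM}={\cal M}_4+b\,{\cal M}_4+{\cal M}_V$. The three terms are
the contact, Higgs exchange and vector exchange diagrams. Here
$b=3m_H^2/(m^2-m_H^2)$, and $m$ is the mass of the Higgs pair. In the LRTH
model they are multiplied by $\kappa_{2V}$, $\kappa_V\kappa_\lambda$ and
$\kappa_V^2$. Eqs.~(\ref{kappa}) and (\ref{klambda}) then give
\begin{equation}
{\cal M}=(1-\xi){\cal M}_{\rm SM}-\xi\,c\,{\cal M}_4,\qquad
c=1+(1-\rho\xi)b,\qquad 1\le c\le1+b .
\label{master}
\end{equation}

\subsubsection{Double Higgs-strahlung}

We show that, up to relative corrections of order $m_Z^2/m_{Z_H}^2$,
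\begin{equation}
\boxed{\;R_{ZHH}\le R_{ZH}\,R_{WW\to H}\;}\qquad
\mbox{whenever}\quad \xi s\le12(2-3\xi)m_Z^2 .
\label{main}
\end{equation}
Here $R_{ZHH}$ and $R_{ZH}$ are taken at the same energy and longitudinal
beam polarization. The inequality holds at each point of the Dalitz plot,
and hence for the total rate. Its condition allows $\sqrt s$ up to 1.3 TeV
for $\xi=0.1$, and beyond 3 TeV for $\xi\le0.0123$.

First consider the heavy states. By Eq.~(\ref{vertex}), the vertex at which
the $s$-channel boson turns into a $Z$ has the same matrix structure whether
one or two Higgs bosons are emitted. The sum of $s$-channel $Z$ and $Z_H$
exchange therefore gives the same factor $P_\chi(s)$ as in Eq.~(\ref{amp}).
The remaining diagrams have a $Z_H$ or a $\phi^0$ between two Higgs
vertices. The former are suppressed by $m_Z^2/m_{Z_H}^2$ relative to
${\cal M}_4$. The latter contain the $O(\epsilon)$ coupling $ZH\phi^0$ and
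cannot resonate in the range (\ref{range}). The full amplitude is thus
$P_\chi(s){\cal M}$, with ${\cal M}$ from Eq.~(\ref{master}).

Next we show that the two terms of Eq.~(\ref{master}) interfere
destructively everywhere. Let $k$ and $p_{1,2}$ be the $Z$ and Higgs
momenta. Put $q_j=k+p_j$ and $D_j=q_j^2-m_Z^2=m_H^2+2k\cdot p_j>0$. Bold
symbols are three-vectors in the c.m.\ frame. After averaging over the
orientation of the event, the lepton tensor of either chirality is
proportional to $\delta_{il}$. The SM Dalitz density is then proportional to
$|{\cal T}|^2=\sum_\lambda|\bm{\mathcal T}_\lambda|^2$, where
\begin{equation}
\bm{\mathcal T}_\lambda=
\Big(1+b+\sum_j\frac{2m_Z^2}{D_j}\Big)\bm\varepsilon_\lambda
-2\sum_j\frac{p_j\cdot\varepsilon_\lambda}{D_j}\,\bm q_j
\label{T}
\end{equation}
and $\varepsilon_\lambda$ are real polarization vectors of the $Z$. In this
normalization ${\cal M}_4$ corresponds to $\bm\varepsilon_\lambda$, whose
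squared norm is $3+\zeta$ with $\zeta=\bm k^2/m_Z^2$.

The interference term is
${\cal I}=\sum_\lambda\bm\varepsilon_\lambda\cdot\bm{\mathcal T}_\lambda$. We
evaluate it using
\[
\sum_\lambda(p_j\cdot\varepsilon_\lambda)\,\bm\varepsilon_\lambda
=-\bm p_j+\frac{D_j-m_H^2}{2m_Z^2}\,\bm k,\qquad
\bm q_1+\bm q_2=\bm k ,
\]
and obtain
\begin{equation}
{\cal I}=3+b(3+\zeta)+\sum_j
\frac{6m_Z^2+2\bm k^2+2\bm q_j^2-\gamma\,\bm q_j\cdot\bm k}{D_j},\qquad
\gamma=2-\frac{m_H^2}{m_Z^2}=0.12 .
\label{I}
\end{equation}
Since $2\bm q_j^2-\gamma\,\bm q_j\cdot\bm k\ge-\gamma^2\bm k^2/8$, each
numerator is at least $1.99\,m_Z^2(3+\zeta)$. Also
$\sum_jD_j^{-1}\ge4/(D_1+D_2)$, where $D_1+D_2=s-m_Z^2+2m_H^2-m^2$ and
$m\ge2m_H$. Hence
\begin{equation}
{\cal I}\ge3+(b+d)(3+\zeta)>0,\qquad
d=\frac{7.96\,m_Z^2}{s-m_Z^2-2m_H^2}.
\label{Ibound}
\end{equation}

By Eq.~(\ref{master}), the LRTH density is $P_\chi^2$ times
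\begin{equation}
(1-\xi)^2|{\cal T}|^2-\xi c\,\big[\,2(1-\xi){\cal I}-\xi c(3+\zeta)\,\big].
\label{density}
\end{equation}
Eq.~(\ref{Ibound}) and $c\le1+b$ give ${\cal I}\ge3$ and
$c(3+\zeta)\le{\cal I}+\zeta$. The square bracket is therefore at least
$3(2-3\xi)-\xi\zeta$. As $\zeta<s/4m_Z^2$, it is positive under the
condition in Eq.~(\ref{main}). Thus $R^\chi_{ZHH}\le(1-\xi)^2P_\chi^2$. The
two chiralities have the same relative weight in the SM $ZH$ and $ZHH$
rates, so Eqs.~(\ref{ZH}) and (\ref{fusion}) complete the proof.

The same estimate gives a lower bound. By the Cauchy--Schwarz inequality,
$|{\cal T}|\ge{\cal I}/\sqrt{3+\zeta}$, so
\begin{equation}
\frac{c\sqrt{3+\zeta}}{|{\cal T}|}\le\frac{1+b}{3/(3+\zeta)+b+d}.
\end{equation}
At $\sqrt s=500$ GeV we have $b\ge0.309$, $\zeta\le3.62$ and $d\ge0.314$, so
the right side is below 1.22. The triangle inequality applied to
Eq.~(\ref{master}) now yields
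\begin{equation}
(1-2.22\,\xi)^2\le\frac{R^\chi_{ZHH}}{P_\chi^2}\le(1-\xi)^2
\qquad(\sqrt s=500~{\rm GeV}).
\label{window}
\end{equation}

The position of the total rate inside this window can be estimated by hand.
The Dalitz measure is proportional to $|\bm k|\beta\,dm^2d\cos\theta^*$,
where $\beta=(1-4m_H^2/m^2)^{1/2}$ and $\theta^*$ is the Higgs angle in the
pair rest frame. Table~\ref{quad} lists a Gauss--Chebyshev rule with three
nodes in $m^2$, evaluated at the Gauss points $\cos^2\theta^*=1/3$. It gives
$\langle(1+b){\cal I}\rangle/\langle|{\cal T}|^2\rangle\simeq0.79$, and so
$R_{ZHH}/P^2\simeq(1-1.79\,\xi)^2$. As a check, the same nodes give
$\partial\ln\sigma/\partial\kappa_\lambda
=2\langle b\,{\cal I}\rangle/\langle|{\cal T}|^2\rangle\simeq0.56$, the known
SM value \cite{Barklow}. The bounds do not rely on this estimate.

\begin{table}[ht]
\caption{Quadrature nodes for $e^+e^-\to ZHH$ at 500 GeV.}
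\label{quad}
\tabcolsep 0.15in
\begin{tabular}{|c|c|c|c|c|}\hline
$m$ (GeV)&relative weight&$b$&${\cal I}$&$|{\cal T}|^2$\\ \hline
279&48.9&0.754&10.03&17.68\\
339&74.8&0.473&8.15&15.63\\
390&29.9&0.344&7.74&19.45\\ \hline
\end{tabular}
\end{table}

For $M=0$, Eq.~(\ref{main}) also holds when the top-loop term of
Eq.~(\ref{klambda}) is kept in both models. Then $b$ in Eq.~(\ref{T}) becomes
$b'=(1-\delta_t)b$, and $c=1+[1-\rho\xi-2\delta_t(1-\xi)]b$. The proof needs
only $1\le c\le1+b'$, which is still true.

\subsubsection{Double Higgs fusion}

For $WW\to HH$, Eq.~(\ref{master}) is the complete tree amplitude. Let
$\sigma_C$ be the cross section of the amplitude $(1+b){\cal M}_4$ alone. The
triangle inequality on phase space gives
\begin{equation}
\Big|\sqrt{R_{WW\to HH}}-(1-\xi)\Big|\le\xi\sqrt{\sigma_C/\sigma^{\rm SM}} .
\label{tri}
\end{equation}

We bound $\sigma_C$ without using the effective $W$ approximation. Let
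$l_{1,2}$ be the beam momenta. Write the neutrino momenta as
$l_1'=x_1l_1+(|t_1|/s)\,l_2+l_{1\perp}'$, and likewise with
$1\leftrightarrow2$. Each neutrino has phase space $dx_i\,d|t_i|/16\pi^2$,
with its azimuth averaged, and the Higgs pair contributes $\beta/16\pi$. The
spin-averaged contact term is
\begin{equation}
\overline{|{\cal M}_4|^2}=
\frac{g^8s^2x_1x_2}{16\,(|t_1|+m_W^2)^2(|t_2|+m_W^2)^2}.
\end{equation}
The function $\beta(1+b)^2$ peaks at $m^2/m_H^2=(13+\sqrt{153})/4$, where it
is below 1.49. Momentum conservation requires
$4m_H^2\le m^2\le s(1-x_1)(1-x_2)$. We keep only this constraint and extend
both $|t_i|$ integrals to infinity. With $z=4m_H^2/s$, the result is
\begin{eqnarray}
\sigma_C&\le&\frac{1.49\,m_W^4\,s}{512\pi^5v^8}
\int_z^1d\tau\,\Big[(1+\tau)\ln\frac1\tau-2(1-\tau)\Big]\nonumber\\
&=&\frac{1.49\,m_W^4\,s}{512\pi^5v^8}
\Big[\frac14+z-\frac54z^2+\Big(z+\frac{z^2}2\Big)\ln z\Big].
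\end{eqnarray}
This equals 1.48 fb at 1 TeV and 22.9 fb at 3 TeV. The unpolarized
leading-order SM fusion cross sections are about 0.07 fb and 0.8 fb
\cite{DKMZ,CGPRT,GHM}. Using the lower values 0.06 fb and 0.7 fb in
Eq.~(\ref{tri}), we obtain
\begin{eqnarray}
(1-6.0\,\xi)^2\le R_{WW\to HH}\le(1+4.0\,\xi)^2&&\quad(1~{\rm TeV}),
\nonumber\\
(1-6.8\,\xi)^2\le R_{WW\to HH}\le(1+4.8\,\xi)^2&&\quad(3~{\rm TeV}).
\end{eqnarray}
These bounds do not fix the sign of the effect. The composite Higgs results
\cite{composite,CGPRT} indicate that it is positive.

\section{Higgs decay in the LRTH model}

We assume that the Higgs boson has no decays into new particles. The widths
into $b\bar b$, $c\bar c$ and $\tau^+\tau^-$ scale as $\kappa_f^2$, and those
into $WW^*$ and $ZZ^*$ as $\kappa_V^2$. For $H\to gg$, let $A_i$ be the usual
quark loop function, normalized to 1 for infinite mass. By Eq.~(\ref{kt}) the
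amplitude is
\begin{equation}
\kappa_tA_t+\kappa_TA_T+\kappa_fA_b
=\kappa_f\Big[A_t+A_b+\frac r{1-r}(A_t-A_T)\Big].
\end{equation}
Since $A_t=1.032$ and $1\le A_T\le A_t$, the last term raises the width by at
most about $0.07\,\xi$. This insensitivity to the top partner is known from
composite models \cite{lowenergy}. Here it means that the gluonic width is
rescaled by almost the same factor as the dominant $b\bar b$ width, so the
effect largely cancels in the branching ratio.

Let ${\cal B}_V=0.24$ be the SM branching ratio into $WW^*$ and $ZZ^*$. We
neglect the rare $\gamma\gamma$ and $Z\gamma$ modes in the total width. To
first order in $\xi$, and for every $M$, the relative shifts are
\begin{eqnarray}
&&\frac{\delta{\rm BR}_{f\bar f}}{{\rm BR}_{f\bar f}}\simeq-2{\cal B}_V\xi,
\qquad
\frac{\delta{\rm BR}_{VV}}{{\rm BR}_{VV}}\simeq2(1-{\cal B}_V)\xi,\nonumber\\
&&-0.5\,\xi\lesssim\frac{\delta{\rm BR}_{gg}}{{\rm BR}_{gg}}\lesssim-0.4\,\xi .
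\end{eqnarray}
At $f=900$ GeV the gluonic shift is about $-1.7\%$, compared with $-8.9\%$ in
Ref.~\cite{HLYL}. That paper takes width formulas from Ref.~\cite{LCX}, whose
Table III lists equal $\tau\tau$ and $ZZ$ signal strengths. This suggests that
the light fermions were rescaled like the gauge bosons, which would explain
most of the difference. The Yukawa operators of the model give $\kappa_f$
instead.

\begin{table}[ht]
\caption{Relative deviations from the SM, in percent, for unpolarized beams
and small $M$. The first point is from Ref.~\cite{HLYL} and is now excluded.
The second saturates Eqs.~(\ref{limit}) and (\ref{flimit}).}
\label{results}
\tabcolsep 0.12in
\begin{tabular}{|l|c|c|}\hline
$(f,\ m_{Z_H})$ in TeV&$(1.0,\ 3.04)$&$(1.57,\ 5.1)$\\ \hline
$ZH$, 240 GeV&$-2.8$&$-1.1$\\
$ZH$, 500 GeV&$-1.8$&$-0.8$\\
$WW\to H$&$-3.0$&$-1.2$\\
$ZHH$, 500 GeV, bounds&$[-12,\,-4.7]$&$[-5.0,\,-2.0]$\\
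$ZHH$, 500 GeV, estimate&$-9.4$&$-3.9$\\
$WW\to HH$, 1 TeV, bounds&$[-34,\,+26]$&$[-15,\,+11]$\\
${\rm BR}(b\bar b)$&$-1.6$&$-0.6$\\
${\rm BR}(VV^*)$&$+4.9$&$+1.9$\\
${\rm BR}(gg)$&$-1.4$&$-0.5$\\ \hline
\end{tabular}
\end{table}

Table~\ref{results} collects the results. We compare them with the accuracies
quoted in Ref.~\cite{HLYL}. The allowed gluonic shift is far below the
2.9--4.0\% expected at the ILC. The useful observables are $\sigma_{ZH}$ at
240 GeV, measured to 0.4\%, and
$\sigma_{\nu\bar\nu H}\times{\rm BR}(b\bar b)$, measured to 0.6\%. On the
benchmark line they shift by $-0.9\,\xi$ and $-1.5\,\xi$. Each deviates by
about $3\sigma$ at $f=1.57$ TeV and by $2\sigma$ at $f\simeq1.9$ TeV.

\section{Conclusion}

A narrow-width recast of the latest dilepton search requires $m_{Z_H}>5.1$ TeV
in the LRTH model. On the benchmark line this implies $f\gtrsim1.57$ TeV,
while a smaller $f$ remains possible if $\hat f$ is independent. Our
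leading-order results, which do not assume that line, are as follows.
(i) The $ZH$ and $WW$ fusion rates are rescaled by $(1-\xi)P_\chi^2$ and
$1-\xi$. They are the most sensitive of the production channels considered.
(ii) The top Yukawa coupling lies between $\kappa_f$ and $\kappa_V$ for every
value of the mixing parameter.
(iii) The self-coupling is fixed by $m_H$ to within $O(\xi)$ of its SM value.
Double Higgs-strahlung obeys $R_{ZHH}\le R_{ZH}R_{WW\to H}$ in the stated
energy range, and double Higgs fusion is bounded on both sides. A significant
excess in $ZHH$ without a matching excess in $ZH$ would therefore be evidence
against the model.
Among the decays studied, the largest change is in ${\rm BR}(H\to VV^*)$, and
the change in ${\rm BR}(H\to gg)$ is too small to be seen at the ILC.

\end{document}
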